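\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remno}[thm]{Notation and Observation}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Squarefree powers with linear resolution]{Squarefree powers of edge ideals with linear resolution and their regularity functions}
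\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-th squarefree power $I(G)^{[k]}$ of the edge ideal of a graph $G$ is generated by the products of $k$ pairwise disjoint edges. We prove that $\reg I(G)^{[k+1]}-\reg I(G)^{[k]}$ is either $1$ or $2$, for every graph, every field and every $k\geq 1$ smaller than the matching number. In particular, if $I(G)^{[k]}$ has a linear resolution, then so has $I(G)^{[k+1]}$. This answers a question of Erey, Herzog, Hibi and Saeedi Madani. We also determine all functions of the form $k\mapsto\reg I(G)^{[k]}-2k$. Finally, we extend the comparison of consecutive powers to powers with arbitrary bounds on the exponents.
\end{abstract}

\maketitle

\section*{Introduction}

This paper compares the minimal free resolutions of two consecutive squarefree powers of an edge ideal. Let $G$ be a simple graph on $\{1,\ldots,n\}$, and let $I(G)\subset R=\KK[x_1,\ldots,x_n]$ be its edge ideal over a field $\KK$. The \emph{$k$-th squarefree power} $I(G)^{[k]}$ is generated by the squarefree monomials of $I(G)^k$. It is nonzero exactly when $k$ is at most the matching number $\nu(G)$, and then it is generated in degree $2k$. For $k\geq1$ we put
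\[
\eps_G(k)=\begin{cases}\reg I(G)^{[k]}-2k&\text{if } k\leq\nu(G),\\ 0&\text{if } k>\nu(G).\end{cases}
\]
Thus a nonzero power $I(G)^{[k]}$ has a linear resolution if and only if $\eps_G(k)=0$.

A basic problem is whether linearity passes from one power to the next. Fr\"oberg \cite{Fr} described the graphs with $\eps_G(1)=0$. By a theorem of Herzog, Hibi and Zheng \cite{HHZ}, all ordinary powers of their edge ideals are linear, and hence so are all squarefree powers. At the other end, Bigdeli, Herzog and Zaare-Nahandi \cite[Theorem~5.1]{BHZ} showed that the last power $I(G)^{[\nu(G)]}$ is always linear. Erey, Herzog, Hibi and Saeedi Madani \cite{EHHM} asked what happens in between:
\begin{quote}
\emph{If $I(G)^{[k]}$ has a linear resolution and $k<\nu(G)$, does $I(G)^{[k+1]}$ have a linear resolution?}
\end{quote}
Erey and Hibi \cite{EH} proved this for forests, and Crupi, Ficarra and Lax \cite{CFL} later computed the regularity of all squarefree powers in that case. Navarra, Qureshi and Terai \cite{NQT} studied linear relations of squarefree powers, and linear resolutions when the complement of $G$ has no triangle. For arbitrary graphs, Hibi and Seyed Fakhari \cite{HS} obtained the bound $\reg I(G)^{[k]}\leq k+\nu(G)$. To our knowledge the question has remained open in general.

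Ordinary powers are by now much better understood. After the work of Minh and Vu \cite{MV} on squares and cubes, Dupont Garc\'ia \cite{Du} and H\`a \cite{Ha} proved the Nevo--Peeva conjecture, and Dupont Garc\'ia and Mart\'inez-Bernal \cite{DM} found a formula for $\reg I(G)^k$ for all graphs. These results bound $\reg I(G)^{[k]}$ from above, but they do not compare two squarefree powers. Indeed, $I(G)^{[k]}$ can be linear while no ordinary power is, as happens for a disjoint union of $k\geq2$ edges.

Our starting point is an idea of Bigdeli \cite{Bi}. The usual way to pass from one power to the next, due to Banerjee \cite{Ba}, is to take colon ideals by the generators of the lower power. In one of the families studied in \cite{Bi} these colon ideals have too large a regularity. Bigdeli takes instead the colon by a single variable, describes it through the neighbours of the corresponding vertex, and concludes with \cite[Lemma~2.10]{DHS}. For a general graph the colon by a variable is not a power of an edge ideal, so this step cannot simply be repeated.

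In Section~\ref{essential} we find a class of objects on which it can be repeated. They are families of vertex sets in which some prescribed vertices are covered by every maximum matching. Through Hochster's formula, the simplest of them corresponds to the colon by one variable. The main result of that section, Theorem~\ref{key}, says that no family of the class has cohomology in a degree larger than $\reg I(G)^{[k]}$.

Section~\ref{consecutive} applies this result to consecutive powers. Theorem~\ref{main} states that the regularity increases by $1$ or by $2$ at each step, and Corollary~\ref{bounded} extends this to bounded powers. Together with a formula for joins of graphs, it gives the following theorem.

\begin{thm}\label{intro}
Let $\KK$ be any field.
\begin{itemize}
\item[(a)] If $I(G)^{[k]}$ has a linear resolution, then $I(G)^{[s]}$ has a linear resolution for all $k\leq s\leq\nu(G)$.
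\item[(b)] A function $\eps\colon\mathbb{Z}_{\geq1}\to\mathbb{Z}_{\geq0}$ equals $\eps_G$ for some graph $G$ if and only if it is eventually zero and $\eps(k)-\eps(k+1)\in\{0,1\}$ for all $k$.
\end{itemize}
\end{thm}

It is natural to ask whether part (a) also holds with linear quotients in place of linear resolutions. Our method is homological and does not decide this.

\section{Preliminaries}\label{prelim}

We first fix notation and state Hochster's formula in the form in which we use it. For a nonzero graded ideal $I\subset R$ one has $\reg I=\max\{j-i:\ \Tor_i^R(I,\KK)_j\neq0\}$. If $I$ is generated in degree $d$, it has a \emph{linear resolution} when $\reg I=d$.

Let $V=\{1,\ldots,n\}$ be the vertex set of $G$. We write $N(v)$ for the set of neighbours of a vertex $v$, and $G_W$ for the induced subgraph on $W\subseteq V$. The matching number of $G_W$ is denoted by $\nu(W)$, and a matching of $W$ means a matching of $G_W$. We abbreviate $W\cup\{v\}$ and $W\setminus\{v\}$ to $W+v$ and $W-v$. The monomial $\prod_{v\in W}x_v$ lies in $I(G)^{[k]}$ if and only if $\nu(W)\geq k$. For $k\geq1$ and $Z\subseteq V$ put
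\begin{align*}
\cD_k(Z)&=\{W\subseteq Z:\ \nu(W)<k\},\\
\cN_k(Z)&=\{W\subseteq Z:\ \nu(W)\geq k\},\\
\cG_k(Z)&=\{W\subseteq Z:\ \nu(W)=k\}.
\end{align*}

A family $\cF$ of subsets of $V$ is \emph{convex} if $W\subseteq W'\subseteq W''$ and $W,W''\in\cF$ imply $W'\in\cF$. The three families above are convex. To a convex family we attach a cochain complex $C(\cF)$ over $\KK$. It has one basis element $e_W$ of degree $|W|$ for each $W\in\cF$, and its differential is
\[
\delta e_W=\sum_{v\notin W,\ W+v\in\cF}(-1)^{|\{w\in W:\ w<v\}|}\,e_{W+v}.
\]
Convexity gives $\delta^2=0$. We write $H^m(\cF)$ for the cohomology. If $\cF$ is a simplicial complex, then $H^m(\cF)=\widetilde H^{m-1}(\cF;\KK)$.

The ideal $I(G)^{[k]}$ is the Stanley--Reisner ideal of $\cD_k(V)$. For $Z\neq\emptyset$ the full simplex on $Z$ is acyclic, so
\begin{equation}\label{shift}
H^m(\cN_k(Z))\cong H^{m-1}(\cD_k(Z)).
\end{equation}
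Hochster's formula \cite[Theorem~8.1.1]{HH} therefore says that the $i$-th Betti number of $I(G)^{[k]}$ in the squarefree multidegree $Z$ is $\dim_\KK H^{|Z|-i}(\cN_k(Z))$. Consequently, for $1\leq k\leq\nu(G)$,
\begin{equation}\label{Hochster}
\reg I(G)^{[k]}=\max\{m:\ H^m(\cN_k(Z))\neq0\text{ for some }Z\subseteq V\}.
\end{equation}
In particular, the regularity does not increase on passing to an induced subgraph.

Next we recall some matching theory. For $T\subseteq W$ one always has $\nu(W\setminus T)\geq\nu(W)-|T|$. Following \cite{LP}, we call $T$ \emph{extreme in $W$} if $T\subseteq W$ and equality holds. Subsets of extreme sets are extreme. A vertex $v$ is \emph{essential in $W$} if $\{v\}$ is extreme in $W$, that is, if every maximum matching of $W$ covers $v$. For $v\notin W$ we have
\begin{equation}\label{recursion}
\nu(W+v)=\max\bigl(\{\nu(W)\}\cup\{\nu(W-c)+1:\ c\in W\cap N(v)\}\bigr).
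\end{equation}
Hence $\nu(W+v)=\nu(W)$ if and only if all neighbours of $v$ in $W$ are essential in $W$.

The next lemma belongs to the classical structure theory of maximum matchings, see \cite[Chapters~3 and~5]{LP}. We include the short proofs.

\begin{lem}\label{matching}
Let $W\subseteq V$.
\begin{itemize}
\item[(a)] If $W\subseteq W'$ and $\nu(W)=\nu(W')$, then every set that is extreme in $W'$ is extreme in $W$.
\item[(b)] A set $T$ is extreme in $W$ if and only if all its subsets with at most two elements are extreme in $W$.
\item[(c)] Let $t\neq t'$ be essential in $W$, and suppose that $\{t,t'\}$ is not extreme in $W$. Then every neighbour of $t$ in $W$ is essential in $W$.
\end{itemize}
\end{lem}

\begin{proof}
Put $k=\nu(W)$.

(a) Let $T$ be extreme in $W'$. A maximum matching of $W$ is also one of $W'$, so it covers $T$, and $T\subseteq W$. Moreover $\nu(W\setminus T)\leq\nu(W'\setminus T)=k-|T|$.

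(b) Suppose that all subsets of $T$ with at most two elements are extreme, and let $M$ be a maximum matching of $W$. Then $M$ covers $T$, and no edge of $M$ lies inside $T$. Removing the edges that meet $T$ leaves a matching $M_0$ of $W\setminus T$ with $k-|T|$ edges. If $T$ is not extreme, then $M_0$ has an augmenting path $P$ in $W\setminus T$. Each end of $P$ is either missed by $M$ or matched by $M$ to a vertex of $T$. Let $T'$ consist of these at most two vertices of $T$. Remove from $M$ only the edges that meet $T'$, and augment along $P$. This gives a matching of $W\setminus T'$ with $k-|T'|+1$ edges, a contradiction. The converse is clear.

(c) Suppose that a maximum matching $M'$ of $W$ misses a neighbour $c\in W$ of $t$. By assumption there is a matching $M$ of $W\setminus\{t,t'\}$ with $k-1$ edges. The vertex $t$ is an end of a component $P$ of the symmetric difference $M\triangle M'$, and $P$ is a path that starts with an edge of $M'$. If $P$ had even length, $M'\triangle P$ would be a maximum matching missing $t$. So $P$ has odd length, and $M\triangle P$ has $k$ edges. This matching must cover $t'$, hence $t'$ is the other end of $P$. All vertices of $P$ are covered by $M'$, so $c$ is not on $P$. Thus $M'\triangle P$ has $k-1$ edges and misses $t$, $t'$ and $c$. Adding the edge $\{t,c\}$ gives a maximum matching missing $t'$, a contradiction.
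\end{proof}

\section{Vertex sets with prescribed essential vertices}\label{essential}

Throughout this section the graph $G$ and the integer $k\geq1$ are fixed. We introduce the families on which the colon by a variable can be iterated, and we bound their cohomology in Theorem~\ref{key}. The definitions, and some formal rules that we use repeatedly, are collected first.

\begin{remno}\label{obs}\hfill\par
{\bf (O-1)} Let $\cF$ be convex. A subfamily $\cU$ is \emph{upper} in $\cF$ if $W\in\cU$ and $W\subseteq W'\in\cF$ imply $W'\in\cU$. Its complement in $\cF$ is then called \emph{lower}. Both are convex, and $C(\cU)$ is a subcomplex of $C(\cF)$ with quotient $C(\cF\setminus\cU)$. So there is an exact sequence
\[
\cdots\to H^m(\cU)\to H^m(\cF)\to H^m(\cF\setminus\cU)\to H^{m+1}(\cU)\to\cdots.
\]

{\bf (O-2)} A convex family $\cF$ is \emph{built from} $\cF_1,\ldots,\cF_p$ if it is their disjoint union and they can be numbered so that $W\in\cF_i$, $W'\in\cF_j$ and $W\subseteq W'$ imply $i\leq j$. Empty pieces are allowed. The notion is transitive. By (O-1) and induction on $p$, if $H^m(\cF)\neq0$ then $H^m(\cF_i)\neq0$ for some $i$.

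\medskip
{\bf (O-3)} If a set $F$ is disjoint from all members of a convex family $\cF$, put $F*\cF=\{F\cup W:\ W\in\cF\}$. Changing the signs of basis elements shows that
\[
H^m(F*\cF)\cong H^{m-|F|}(\cF).
\]
For a single vertex $v$ we write $v*\cF$. The \emph{cone} $\cF\cup v*\cF$ is convex. It is acyclic, because the connecting maps of (O-1) for the upper subfamily $v*\cF$ are isomorphisms.

\medskip
{\bf (O-4)} Let $Z,S\subseteq V$, and let $\Gamma$ be a set of two-element subsets of $S$. Define
\[
\cE_k(Z,S,\Gamma)=\left\{W\in\cG_k(Z):\ \begin{array}{l}\text{every vertex of $S$ is essential in $W$,}\\ \text{every pair in $\Gamma$ is extreme in $W$}\end{array}\right\}.
\]
We omit $\Gamma$ when it is empty, so that $\cE_k(Z,\emptyset)=\cG_k(Z)$. If $S\neq\emptyset$, we call $\cE_k(Z,S,\Gamma)$ a \emph{basic family on $Z$}. By Lemma~\ref{matching}(a), each $\cE_k(Z,S,\Gamma)$ is lower in $\cG_k(Z)$. In particular it is convex, and enlarging $S$ or $\Gamma$ gives a lower subfamily.

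\medskip
{\bf (O-5)} Let $\cP_k(Z,S,\Gamma)$ consist of those $W\in\cE_k(Z,S)$ for which the pairs in $S$ that are extreme in $W$ are \emph{exactly} the members of $\Gamma$. By Lemma~\ref{matching}(a), the set of these pairs can only shrink as $W$ grows within $\cE_k(Z,S)$. Hence $\cP_k(Z,S,\Gamma)$ is convex. For the same reason, a convex union of such families with fixed $Z$ and $S$ is built from them, in order of decreasing $|\Gamma|$.
\end{remno}

\begin{ex}\label{examples}
(a) Let $a\in Z$. Then $\cE_k(Z,\{a\})$ consists of the sets $W\in\cN_k(Z)$ with $W-a\notin\cN_k(Z)$. After $a$ is removed, these are the supports of the squarefree monomials on $Z-a$ that lie in $(I(G)^{[k]}:x_a)$ but not in $I(G)^{[k]}$. The complement of this family in $\cN_k(Z)$ is upper, and it is the cone $\cN_k(Z-a)\cup a*\cN_k(Z-a)$. Therefore
\begin{equation}\label{onevertex}
H^m(\cE_k(Z,\{a\}))\cong H^m(\cN_k(Z))\quad\text{for all }m.
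\end{equation}

(b) For $p,h\geq1$, let $G_{p,h}$ be the disjoint union of a complete graph on a set $S$ of $2p$ vertices and $h$ further edges. Then $\cE_p(V,S)=S*\cF$, where $\cF$ is the family of independent sets of the $h$ edges. Since $\cF$ is a sphere of dimension $h-1$, we get $H^{2p+h}(\cE_p(V,S))\neq0$.
\end{ex}

The next lemma splits a family at one vertex $v$. Its point is that when $v$ is present but not essential, what remains is again of the same kind, with the neighbours of $v$ added to $S$. For $v\in Z\setminus S$ and $A\subseteq Z\cap N(v)$ put
\[
Z_A=\bigl(Z\setminus(N(v)+v)\bigr)\cup A,\qquad
\Gamma_A=\Gamma\cup\bigl\{\{s,c\}:\ s\in S,\ c\in A,\ s\neq c\bigr\}.
\]

\begin{lem}\label{split}
Let $v\in Z\setminus S$. Then $\cE_k(Z,S,\Gamma)$ is built from the following families:
\begin{itemize}
\item[(i)] $\cE_k(Z-v,S,\Gamma)$, the sets that do not contain $v$;
\item[(ii)] $\cE_k(Z,S+v,\Gamma)$, the sets in which $v$ is essential;
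\item[(iii)] $v*\cE_k(Z_A,S\cup A,\Gamma_A)$ for $A\subseteq Z\cap N(v)$, the sets that contain $v$ as a non-essential vertex and meet $N(v)$ exactly in $A$.
\end{itemize}
\end{lem}

\begin{proof}
List the three types in the given order, and list the families of type (iii) by increasing $|A|$. By Lemma~\ref{matching}(a) this order is compatible with inclusion. It remains to check the description in (iii).

Let $W\subseteq Z-v$ and $A=W\cap N(v)$. Let $\mathcal T$ consist of the empty set, the singletons of $S$ and the pairs in $\Gamma$. Then $W+v$ belongs to $\cE_k(Z,S,\Gamma)$, with $v$ not essential, if and only if $\nu(W)=k$ and
\[
T\subseteq W\quad\text{and}\quad\nu\bigl((W\setminus T)+v\bigr)=k-|T|\qquad\text{for all }T\in\mathcal T.
\]
Assume $\nu(W)=k$, and apply \eqref{recursion} to $W\setminus T$. The displayed condition for $T$ then says that $T$ is extreme in $W$, and that $T+c$ is extreme in $W$ for all $c\in A\setminus T$. By Lemma~\ref{matching}(b), these conditions hold for all $T\in\mathcal T$ exactly when every vertex of $S\cup A$ is essential and every pair in $\Gamma_A$ is extreme. Finally, a set $W\subseteq Z-v$ meets $N(v)$ exactly in $A$ if and only if $A\subseteq W\subseteq Z_A$.
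\end{proof}

\begin{cor}\label{forced}
For $U\subseteq Z$, the family $\{W\in\cG_k(Z):\ U\subseteq W\}$ is built from families $F*\cE_k(Z',S,\Gamma)$ in which $F$ is an independent set of $G$, $F\subseteq U\subseteq F\cup S$ and $Z'\subseteq Z\setminus F$.
\end{cor}

\begin{proof}
We first ignore the independence of $F$ and use induction on $|U|$. For $U=\emptyset$ take $\cE_k(Z,\emptyset)$. To pass from $U$ to $U+u$ with $u\notin U$, keep in each piece $F*\cE_k(Z',S,\Gamma)$ the sets that contain $u$. If $u\in S$, the whole piece is kept. If $u\notin Z'$, nothing is kept. Otherwise apply Lemma~\ref{split} at $u$ and discard the family of type (i).

Now discard the empty pieces. For each remaining piece there is a set $W$, disjoint from $F$, with $\nu(W)=\nu(W\cup F)=k$. Hence $F$ contains no edge.
\end{proof}

A basic family only requires certain pairs to be extreme. We shall also meet families in which a pair is required \emph{not} to be extreme. These can be decomposed without any shift in degree.

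\begin{prop}\label{exact}
If $S\neq\emptyset$, then $\cP_k(Z,S,\Gamma)$ is built from basic families on subsets of $Z$.
\end{prop}

\begin{proof}
We use induction on $|Z\setminus S|$. Let $C$ be the union of those pairs in $S$ that do not belong to $\Gamma$, and put $B=S\setminus C$.

{\em Case} (i): some $c\in Z\setminus S$ has a neighbour in $C$. By Lemma~\ref{matching}(c), the vertex $c$ is essential in every $W\in\cP_k(Z,S,\Gamma)$ that contains it. By (O-5), the family $\cP_k(Z,S,\Gamma)$ is then built from $\cP_k(Z-c,S,\Gamma)$ and the families $\cP_k(Z,S+c,\Gamma')$, where $\Gamma'$ runs over the sets of pairs that agree with $\Gamma$ on $S$. The induction hypothesis applies to all of these.

{\em Case} (ii): no vertex of $Z\setminus S$ has a neighbour in $C$. This includes the case $Z\setminus S=\emptyset$. We claim that $\cP_k(Z,S,\Gamma)$ is either empty or equal to the basic family $\cE_k(Z,S,\Gamma)$.

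Let $W\in\cE_k(Z,S,\Gamma)$. Every pair in $S$ that meets $B$ lies in $\Gamma$. By Lemma~\ref{matching}(b), the set $B$ is extreme in $W$, and so is $B+t$ for each $t\in C$. Thus every vertex of $C$ is essential in $W\setminus B$. There are no edges between $C$ and $W\setminus S$, so
\[
k=|B|+\nu(C)+\nu(W\setminus S).
\]
Let $t,t'\in C$ be distinct. At most $|B|$ edges of a matching meet $B$, hence
\[
\nu(W\setminus\{t,t'\})\leq|B|+\nu(C\setminus\{t,t'\})+\nu(W\setminus S)=k-\nu(C)+\nu(C\setminus\{t,t'\}).
\]
On the other hand, a maximum matching $M$ of $W$ has at least $k-|B|$ edges inside $W\setminus B$. These edges form a maximum matching of $W\setminus B$, so they contain a perfect matching of $C$. The other $k-\nu(C)$ edges of $M$ avoid $C$, and they can be combined with a maximum matching of $C\setminus\{t,t'\}$. So the last inequality is an equality.

It follows that whether $\{t,t'\}$ is extreme in $W$ depends only on $G_C$ and not on $W$. The pairs that meet $B$ are extreme in every $W$. Hence all members of $\cE_k(Z,S,\Gamma)$ have the same extreme pairs in $S$, which proves the claim.
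\end{proof}

We can now prove the main result of this section. The cohomology of a basic family need not lift to $\cN_k(Z)$ in general. The proof shows that it does lift when its degree is as large as possible and $Z$ is as small as possible.

\begin{thm}\label{key}
Let $\cE$ be a basic family on $Z$ with $H^m(\cE)\neq0$. Then there are $Z'\subseteq Z$ and $m'\geq m$ with $H^{m'}(\cN_k(Z'))\neq0$. In particular, $I(G)^{[k]}\neq0$ and $m\leq\reg I(G)^{[k]}$.
\end{thm}

\begin{proof}
Let $m'\geq m$ be the largest degree in which some basic family on a subset of $Z$ has nonzero cohomology. Among those basic families $\cE_k(Z',S,\Gamma)$ with $Z'\subseteq Z$ and nonzero $H^{m'}$, choose one with $|Z'|$ minimal and, subject to this, with $|S|+|\Gamma|$ minimal. Note that $S\subseteq Z'$, since the family is not empty.

Suppose that $\Gamma$ contains a pair $\gamma$. The family $\cE_k(Z',S,\Gamma)$ is lower in $\cE_k(Z',S,\Gamma\setminus\{\gamma\})$. Its complement $\cU$ is the union of the families $\cP_k(Z',S,\Gamma')$ with $\Gamma\setminus\{\gamma\}\subseteq\Gamma'$ and $\gamma\notin\Gamma'$. By (O-5) and Proposition~\ref{exact}, $\cU$ is built from basic families on subsets of $Z'$. So $H^{m'+1}(\cU)=0$ by the maximality of $m'$. By (O-1) the map
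\[
H^{m'}\bigl(\cE_k(Z',S,\Gamma\setminus\{\gamma\})\bigr)\longrightarrow H^{m'}\bigl(\cE_k(Z',S,\Gamma)\bigr)
\]
is surjective. This contradicts the minimality of $|S|+|\Gamma|$. Hence $\Gamma=\emptyset$.

Suppose next that $|S|\geq2$. Choose $v\in S$ and put $S'=S-v$, which is not empty. The family $\cE_k(Z',S)$ is lower in $\cE_k(Z',S')$. By Lemma~\ref{split}, its complement $\cU$ is built from $\cE_k(Z'-v,S')$ and from families $v*\cE'$, where $\cE'$ is basic on a subset of $Z'-v$. The maximality of $m'$ gives $H^{m'+1}(\cE_k(Z'-v,S'))=0$. The minimality of $|Z'|$ gives
\[
H^{m'+1}(v*\cE')\cong H^{m'}(\cE')=0.
\]
So $H^{m'+1}(\cU)=0$, and $H^{m'}(\cE_k(Z',S'))$ maps onto $H^{m'}(\cE_k(Z',S))$. This is again a contradiction.

Thus $S$ is a single vertex and $\Gamma=\emptyset$. Now \eqref{onevertex} gives $H^{m'}(\cN_k(Z'))\neq0$, and the last assertion follows from \eqref{Hochster}.
\end{proof}

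\section{Regularity of consecutive squarefree powers}\label{consecutive}

The goal of this section is the following theorem and its consequences.

\begin{thm}\label{main}
Let $G$ be a simple graph and let $1\leq k<\nu(G)$. Then, over any field,
\[
\reg I(G)^{[k]}+1\ \leq\ \reg I(G)^{[k+1]}\ \leq\ \reg I(G)^{[k]}+2.
\]
\end{thm}

The two inequalities are proved in Propositions~\ref{upper} and~\ref{lower}. Before that, we explain why colon ideals by generators are not enough for the second one.

\begin{rem}
Take a $5$-cycle $C_5$. Add two adjacent vertices $a_1,a_2$, each joined to all of $C_5$, and attach a leaf $b_i$ to each $a_i$. The resulting graph $G$ is gap-free and $\reg I(G)=3$. By \cite{MV} the ideal $I(G)^2$ has a linear resolution, and hence so has $I(G)^{[2]}$. For the generator $u=x_{a_1}x_{b_1}x_{a_2}x_{b_2}$ of $I(G)^{[2]}$ one finds $(I(G)^{[3]}:u)=I(C_5)$, which has regularity $3$. An estimate by $\deg u+\reg(I(G)^{[3]}:u)$ therefore gives only $7$, whereas Theorem~\ref{main} gives $\reg I(G)^{[3]}=6$. This is the same obstacle that is met in \cite[Section~3]{Bi}.
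\end{rem}

\begin{prop}\label{upper}
If $1\leq k<\nu(G)$, then $\reg I(G)^{[k+1]}\leq\reg I(G)^{[k]}+2$.
\end{prop}

\begin{proof}
Put $r=\reg I(G)^{[k]}$ and fix $Z\subseteq V$. We claim that
\begin{equation}\label{graded}
H^m(\cG_k(Z))=0\quad\text{for all }m\geq r+2.
\end{equation}

{\em Proof of the claim:} For a set $\sigma$ of edges of $G_Z$, let $U_\sigma$ be the set of their endpoints, and put
\[
\cG_\sigma=\{W\in\cG_k(Z):\ U_\sigma\subseteq W\}.
\]
These families are upper in $\cG_k(Z)$. Let $L_j=\bigoplus_{|\sigma|=j}C(\cG_\sigma)$. The alternating sums of the inclusion maps give the Mayer--Vietoris sequence of cochain complexes
\[
\cdots\to L_2\to L_1\to L_0=C(\cG_k(Z))\to0.
\]
Its part belonging to a fixed $W$ is the augmented chain complex of the simplex whose vertices are the edges of $G_W$. This simplex is not empty because $k\geq1$, so the sequence is exact. Break it into short exact sequences. If $H^m(L_0)\neq0$, we obtain $j\geq1$ and a set $\sigma$ of $j$ edges with
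\[
H^{m+j-1}(\cG_\sigma)\neq0.
\]

By Corollary~\ref{forced}, (O-2) and (O-3), there are an independent set $F\subseteq U_\sigma$ and a family $\cE_k(Z',S,\Gamma)$ with $U_\sigma\setminus F\subseteq S$ and
\[
H^{m+j-1-|F|}(\cE_k(Z',S,\Gamma))\neq0.
\]
Each of the $j$ edges of $\sigma$ has at most one endpoint in $F$. This shows both that $|F|\leq j$ and that $S\neq\emptyset$. So the family is basic, and Theorem~\ref{key} gives
\[
m-1\leq m+j-1-|F|\leq r.
\]
This proves the claim.

The family $\cN_{k+1}(Z)$ is upper in $\cN_k(Z)$, with complement $\cG_k(Z)$. By (O-1) there is an exact sequence
\[
H^{m-1}(\cG_k(Z))\to H^m(\cN_{k+1}(Z))\to H^m(\cN_k(Z)).
\]
For $m\geq r+3$ the outer terms vanish by \eqref{graded} and \eqref{Hochster}. The proposition now follows from \eqref{Hochster}.
\end{proof}

For the other inequality we turn a cohomology class of degree $r$ for the $k$-th power into a class of degree $r+1$ in a basic family for the next power.

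\begin{prop}\label{lower}
Let $1\leq k\leq\nu(G)$, and suppose that $r=\reg I(G)^{[k]}>2k$. Then $k<\nu(G)$ and $\reg I(G)^{[k+1]}\geq r+1$.
\end{prop}

\begin{proof}
Choose $Z$ minimal under inclusion with $H^r(\cN_k(Z))\neq0$. By Theorem~\ref{key} and \eqref{Hochster},
\begin{equation}\label{minimal}
H^r(\cE_k(Z',S',\Gamma'))=0\quad\text{whenever }Z'\subsetneq Z\text{ and }S'\neq\emptyset.
\end{equation}
By \eqref{onevertex} we may choose a nonempty set $S\subseteq Z$, maximal under inclusion, with $H^r(\cE_k(Z,S))\neq0$. This family contains a set of size $r>2k$, and such a set has a non-essential vertex. So $S\neq Z$, and we fix $v\in Z\setminus S$. Put
\[
\cX=\cE_k(Z,S)\setminus\cE_k(Z,S+v).
\]
It is upper in $\cE_k(Z,S)$, and $H^r(\cE_k(Z,S+v))=0$ by the choice of $S$. Hence $H^r(\cX)\neq0$.

Divide $\cE_k(Z-v,S)$ into the two families
\begin{align*}
\cL&=\{W\in\cE_k(Z-v,S):\ W+v\in\cE_k(Z,S)\},\\
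\cY&=\{W\in\cE_k(Z-v,S):\ W+v\notin\cE_k(Z,S)\}.
\end{align*}
By Lemma~\ref{matching}(a), $\cX$ is the disjoint union of $\cY$ and the cone $\cL\cup v*\cL$. The convexity of $\cE_k(Z,S)$ shows that $\cY$ is upper in $\cX$. So $H^r(\cY)\cong H^r(\cX)\neq0$.

Let $\cY_1$ be the upper subfamily of those $W\in\cY$ with $\nu(W+v)=k+1$, and let $\cY_2=\cY\setminus\cY_1$. We use the notation of Lemma~\ref{split} with $\Gamma=\emptyset$. Let $W\in\cE_k(Z-v,S)$ and $A=W\cap N(v)$. By \eqref{recursion} and Lemma~\ref{split}, $W$ lies in $\cY_2$ if and only if all vertices of $A$ are essential in $W$ and some pair in $\Gamma_A$ is not extreme in $W$. Hence $\cY_2$ is built from the families $\cP_k(Z_A,S\cup A,\Gamma')$ with $\Gamma_A\not\subseteq\Gamma'$, ordered first by increasing $|A|$ and then by decreasing $|\Gamma'|$. Since $Z_A\subseteq Z-v$, Proposition~\ref{exact} and \eqref{minimal} give $H^r(\cY_2)=0$. It follows that $H^r(\cY_1)\neq0$.

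Finally, $\cY_1$ consists of all $W\subseteq Z-v$ with $S\subseteq W$, $\nu(W+v)=k+1$, $\nu(W)=k$ and $\nu(W-s)=k-1$ for every $s\in S$. In other words,
\[
v*\cY_1=\cE_{k+1}\bigl(Z,\ S+v,\ \{\{v,s\}:\ s\in S\}\bigr).
\]
This basic family has nonzero cohomology in degree $r+1$. Theorem~\ref{key}, applied with $k+1$ in place of $k$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The second inequality is Proposition~\ref{upper}. The first one is Proposition~\ref{lower} if $\reg I(G)^{[k]}>2k$. Otherwise it holds because $I(G)^{[k+1]}$ is generated in degree $2k+2$.
\end{proof}

Proposition~\ref{lower} also recovers the equality $\eps_G(\nu(G))=0$ of \cite{BHZ}. Combining this with Theorem~\ref{main}, we obtain

\begin{cor}\label{steps}
For every graph $G$ and all $k\geq1$ one has $\eps_G(k)-\eps_G(k+1)\in\{0,1\}$. In particular, if $I(G)^{[k]}$ has a linear resolution, then so has every nonzero $I(G)^{[s]}$ with $s\geq k$.
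\end{cor}

This proves Theorem~\ref{intro}(a) and the necessity of the conditions in Theorem~\ref{intro}(b). For their sufficiency we use the \emph{join} $G_1\vee G_2$ of two graphs on disjoint vertex sets $V_1$ and $V_2$. It is obtained from their union by adding all edges between $V_1$ and $V_2$.

\begin{prop}\label{join}
One has $\eps_{G_1\vee G_2}(k)=\max\{\eps_{G_1}(k),\eps_{G_2}(k)\}$ for all $k\geq1$.
\end{prop}

\begin{proof}
Put $G=G_1\vee G_2$. Both $G_i$ are induced subgraphs of $G$, which gives the inequality ``$\geq$''. Let $d$ be the maximum on the right. By \eqref{shift} and \eqref{Hochster}, it suffices to show that $H^m(\cD_k(Z))=0$ for all $Z$ and all $m\geq2k+d$.

Write $W_i=W\cap V_i$ for $W\subseteq V$. By the Tutte--Berge formula \cite[Chapter~3]{LP}, $\nu(W)$ is the minimum over $A\subseteq W$ of $|A|+\sum_Q\lfloor|Q|/2\rfloor$, where $Q$ runs over the components of $G_{W\setminus A}$. A set that meets both $V_1$ and $V_2$ induces a connected graph. Hence
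\[
\nu(W)=\min\bigl\{\lfloor|W|/2\rfloor,\ |W_1|+\nu(W_2),\ |W_2|+\nu(W_1)\bigr\}.
\]
Consider the subcomplexes
\[
\cD'=\{W\subseteq Z:\ |W_1|+\nu(W_2)<k\},\qquad\cD''=\{W\subseteq Z:\ |W_2|+\nu(W_1)<k\}
\]
of $\cD_k(Z)$. A member of $\cD_k(Z)$ outside $\cD'\cup\cD''$ has at most $2k-1$ elements, and a member of $\cD'\cap\cD''$ has at most $2k-2$ elements. So for $m\geq2k$ the space $H^m(\cD_k(Z))$ embeds in
\[
H^m(\cD'\cup\cD'')\cong H^m(\cD')\oplus H^m(\cD'').
\]

By symmetry we may suppose that $H^m(\cD')\neq0$ with $m\geq2k$. The family $\cD'$ is built from the families $F*\cD_{k-j}(Z_2)$, where $F\subseteq Z_1$ and $j=|F|<k$. Thus $H^{m-j}(\cD_{k-j}(Z_2))\neq0$ for some $j<k$. Since $m>j$, the set $Z_2$ is not empty. Now \eqref{shift}, \eqref{Hochster} and Corollary~\ref{steps} give
\[
m-j+1\leq2(k-j)+\eps_{G_2}(k-j)\leq2k-j+\eps_{G_2}(k).
\]
Therefore $m<2k+d$, as required.
\end{proof}

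\begin{proof}[Proof of Theorem~\ref{intro}(b)]
Only the sufficiency remains. We first compute the function of the graph $G=G_{p,h}$ of Example~\ref{examples}(b). Its independent sets have at most $h+1$ elements, so $\eps_G(1)\leq h$ by \eqref{shift} and \eqref{Hochster}. That example and Theorem~\ref{key} give $\eps_G(p)\geq h$. Moreover $\eps_G(p+h)=0$, because $\nu(G)=p+h$. By Corollary~\ref{steps}, these three facts force
\[
\eps_{G_{p,h}}(k)=\max\bigl\{0,\ \min\{h,\ h+p-k\}\bigr\}\quad\text{for all }k\geq1.
\]

Now let $\eps$ satisfy the conditions of the theorem. If $\eps$ is zero, take a single edge. Otherwise let $G$ be the join of the finitely many graphs $G_{p,\eps(p)}$ with $\eps(p)>0$. The conditions on $\eps$ imply that $\eps_{G_{p,\eps(p)}}(k)\leq\eps(k)$ for all $k$, with equality at $k=p$. So $\eps_G=\eps$ by Proposition~\ref{join}.
\end{proof}

We finish with the bounded powers considered in \cite{HS}. For $\mathbf c\in\mathbb{Z}_{\geq1}^n$, let $(I(G)^k)_{\mathbf c}$ be generated by the monomials $x^{\mathbf b}\in I(G)^k$ with $\mathbf b\leq\mathbf c$ componentwise. The splitting used in the next proof is a simple instance of the one behind the equivariant Hochster formula of Murai and Raicu \cite{MR}.

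\begin{cor}\label{bounded}
Let $k\geq1$ and suppose that $(I(G)^{k+1})_{\mathbf c}\neq0$. Then
\[
\reg\,(I(G)^{k+1})_{\mathbf c}-\reg\,(I(G)^k)_{\mathbf c}\in\{1,2\}.
\]
In particular, if $(I(G)^k)_{\mathbf c}$ has a linear resolution, then so has $(I(G)^{k+1})_{\mathbf c}$.
\end{cor}

\begin{proof}
Let $G^{\mathbf c}$ have $c_i$ copies of each vertex $i$, where a copy of $i$ is adjacent to a copy of $j$ exactly when $\{i,j\}$ is an edge of $G$. A set with $b_i$ copies of each $i$ has matching number at least $s$ if and only if $x^{\mathbf b}\in I(G)^s$. So $(I(G)^s)_{\mathbf c}$ is nonzero exactly when $I(G^{\mathbf c})^{[s]}$ is. By Theorem~\ref{main}, it suffices to show that these two ideals then have the same regularity.

Let $Z$ be a vertex set of $G^{\mathbf c}$ with $a_i$ copies of each $i$. The complex of all subsets of $Z$ is the tensor product, over the $i$ with $a_i>0$, of the complexes of all subsets of the copies of $i$ in $Z$. The $i$-th factor is exact. Hence it is a direct sum of complexes $\KK\xrightarrow{\sim}\KK$ in degrees $\mu_i-1$ and $\mu_i$, and each value $1\leq\mu_i\leq a_i$ occurs. The subcomplex $C(\cN_s(Z))$ is the sum of the multigraded components of those degrees $\mathbf b$ with $x^{\mathbf b}\in I(G)^s$. It is therefore a direct sum of multigraded strands of the Koszul complex of $I(G)^s$. The strands that occur are those of the degrees $\boldsymbol\mu\leq\mathbf a$ having the same support as $\mathbf a$, and such a strand contributes $\Tor^R_{|\boldsymbol\mu|-m}(I(G)^s,\KK)_{\boldsymbol\mu}$ to $H^m$. By \eqref{Hochster},
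\[
\reg I(G^{\mathbf c})^{[s]}=\max\bigl\{|\boldsymbol\mu|-i:\ \boldsymbol\mu\leq\mathbf c,\ \Tor_i^R(I(G)^s,\KK)_{\boldsymbol\mu}\neq0\bigr\}.
\]
The ideals $I(G)^s$ and $(I(G)^s)_{\mathbf c}$ agree in all degrees $\boldsymbol\mu\leq\mathbf c$, and the second has Betti numbers only in such degrees. So the right-hand side is $\reg\,(I(G)^s)_{\mathbf c}$.
\end{proof}

For $\mathbf c=(1,\ldots,1)$ this is Theorem~\ref{main}. For large $\mathbf c$ it gives $\reg I(G)^{k+1}-\reg I(G)^k\in\{1,2\}$, a statement about ordinary powers that also follows from the formula in \cite{DM}.

\end{document}
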